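# Determining the dynamics of $\nu_\mu\to\nu_\tau$ conversion from two disappearance rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $\nu_\mu$ survival probabilities $P_1$ and $P_2$ at baselines $L$ and $2L$ test oscillation against all memoryless alternatives at once, for any number of states, any dissipator and any energy dependence. When the number
$$\eta=\frac{2P_1-\sqrt{P_1}-\sqrt{P_2}}{1-\sqrt{P_1}}$$
is positive, the propagation agrees with a two-state unitary oscillation with root fidelity at least $\eta$. Complete decoherence in any basis requires $\eta\le0$. Both bounds are optimal, and both hold for the total rates in a beam of arbitrary spectrum.

## I. Introduction

After Super-Kamiokande established atmospheric $\nu_\mu$ disappearance [1], the data could be explained by mass induced oscillation (MIO), by a pure decoherence mechanism (PDM) [2] or by decay [3]. Gago, Santos, Teves and Zukanovich Funchal [4] computed how well accelerator experiments could separate MIO from a one-parameter PDM. They used one total rate per experiment, and found for each set-up parameter regions where the two cannot be told apart. The oscillation dip has since been seen [5], and MINOS has excluded pure decay and PDM at 7 and 9 standard deviations [6].

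Rejecting particular rivals does not, however, determine the dynamics. Present limits on decoherence [7–9] are obtained for chosen dissipators, and a fit with the general one is regarded as impractical [7]. Leggett–Garg analyses [10–12] reach about $14\sigma$ with T2K data [12], but their null hypotheses are classical two-state models. We will see that a neutrino which decoheres completely on its way can still violate the inequality they test.

The closest general results are the following. Classical Markov processes obey $P_2\ge P_1^2$ [13]. A violation shows that coherence is generated and detected [14], without saying how much. Leggett–Garg violations also bound the quantum Fisher information of stationary states [15]. Quantum gates can be identified from the statistics of their repeated action if the dimension is known [16], and so can closed systems under an energy constraint [17]. For neutrinos, neither the number of states nor the absence of dissipation may be assumed. On the other hand, weak interactions prepare and detect a definite flavor state.

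Here we use that fact to replace the comparison of two models in Ref. [4] by optimal statements about all memoryless dynamics. To our knowledge these statements are new, apart from the limiting cases identified below.

In Sec. II we define the class of dynamics. In Sec. III we state the bounds and the associated significance test. In Sec. IV we apply them to experimental set-ups, and in Sec. V we conclude. The proofs are in the Appendix.

## II. Review of the Formalism

The two-flavor model of Ref. [4] gives
$$P(\nu_\mu\to\nu_\mu)=1-\tfrac12\sin^22\theta\,\left[1-e^{-2\gamma L}\cos X\right],\qquad X=\frac{\Delta m^2L}{2E}. \tag{1}$$
MIO corresponds to $\gamma=0$, and PDM to $X=0$ with $\sin^22\theta=1$. We keep only two features of this model.

1. At each energy the neutrino has a finite, but arbitrary, number of states. The $\nu_\mu$ is a unit vector $|\mu\rangle$, the same at the source and at the detector.
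2. Propagation over a distance $L$ is a completely positive map,
$$\Lambda(\cdot)=\sum_kA_k\cdot A_k^\dagger,\qquad \sum_kA_k^\dagger A_k\le1, \tag{2}$$
and propagation over $2L$ is $\Lambda^2$.

Every Lindblad equation with constant coefficients is included. This allows for sterile states, uniform matter, non-standard interactions, invisible decay and non-Hermitian Lindblad operators. The dependence of $\Lambda$ on $E$ is free.

With $\Pi=|\mu\rangle\langle\mu|$ and $Q=1-\Pi$, we define
$$P_n=\langle\mu|\Lambda^n(\Pi)|\mu\rangle,\qquad \rho=\Lambda(\Pi),\qquad M=\sum_kA_k^\dagger\Pi A_k .$$
Unless stated otherwise, $0<P_1<1$. One baseline cannot discriminate within this class, since incoherent jumps $\nu_\mu\to\nu_\tau$ at the rate $-\ln P_1(E)/L$ reproduce any spectrum. Two is therefore the smallest useful number.

We characterize the dynamics in three ways.

*Coherence.* The survival probability at $2L$ decomposes as
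$$P_2=\mathrm{Tr}\,M\rho=P_1^2+2P_1(1-P_1)\,\mathrm{Re}\,\zeta+\mathrm{Tr}\,(MQ\rho Q),\qquad \zeta=\frac{\langle\mu|MQ\rho|\mu\rangle}{P_1(1-P_1)}. \tag{3}$$
The middle term is the interference between the surviving and the converted components. We call $w=|\zeta|\in[0,1]$ the coherence. It vanishes for PDM and equals one for any two-flavor oscillation.

*Fidelity.* Let $|\phi\rangle\propto Q\rho|\mu\rangle$ be the normalized state into which $\nu_\mu$ converts coherently, and let $S$ be the plane spanned by $|\mu\rangle$ and $|\phi\rangle$. We define
$$f=\max_U\min_\Psi\ \langle\Psi|U^\dagger\,\Lambda(|\Psi\rangle\langle\Psi|)\,U|\Psi\rangle^{1/2}. \tag{4}$$
Here $U$ is unitary on $S$, and $\Psi$ runs over all pure states of $S$, including those entangled with a spectator. If $Q\rho|\mu\rangle=0$ we set $f=0$. The value $f=1$ means that $\Lambda$ leaves $S$ invariant and acts on it exactly as a two-state oscillation.

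*Complete decoherence.* We call $\Lambda$ measure-and-prepare (MP) if all the $A_k$ can be chosen of rank one. These are the entanglement breaking maps [18]. They include every propagation in which the neutrino decoheres completely, in any basis and at any point of the stretch $L$, whatever happens before or after.

## III. Two-Rate Bounds and Statistical Significance Test

All the bounds are expressed through
$$g=1-2P_1+\sqrt{P_2},\qquad w_0=1-\frac{g}{1-P_1},\qquad \eta=1-\frac{g}{1-\sqrt{P_1}}, \tag{5}$$
$$w_1=1-\sqrt{\frac{1-P_2}{P_1(1-P_1)}}. \tag{6}$$

**(i) Coherence.** *A pair $(P_1,P_2)$ can occur if and only if $g\ge0$. Every dynamics that produces it has*
$$w\ge\max\{0,w_0,w_1\}, \tag{7}$$
*and some dynamics attains equality.*

The condition $g\ge0$ is the known triangle inequality for the Bures angle [19], and the case $w=0$ contains the inequality of Ref. [13]. The proof gives $-\mathrm{Re}\,\zeta\ge w_0$. Hence $w_0>0$ also excludes pure decay, for which $M=\rho$ and $\zeta\ge0$.

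**(ii) Fidelity.** *Every dynamics obeys*
$$f\ \ge\ (1+\sqrt{P_1})\,w-\sqrt{P_1}\ \ge\ \eta. \tag{8}$$
*For every pair with $0\le\eta\le1$, some dynamics has $f=\eta$.*

**(iii) Complete decoherence.** *Every MP dynamics has $\eta\le0$, that is,*
$$\sqrt{P_2}\ \ge\ 2P_1-\sqrt{P_1}. \tag{9}$$
*Every pair with $P_2\le P_1^2$ that satisfies Eq. (9) is produced by some MP dynamics.*

In particular, if $g=0$ or $P_2=1$, then $w=f=1$. Two numbers then force the propagation on $S$ to be exactly an oscillation, and they fix $P_n$ for all $n$. Maximal mixing gives $g=0$ for every $0<X\le\pi/2$. Any other nonzero mixing gives $P_2=1$ at $X=\pi$. Every two-flavor oscillation can thus be identified uniquely at a suitable $L$.

An appearance measurement identifies the partner state. If $P_{\mu\tau}$ is the $\nu_\tau$ probability at $L$ and $w>0$, then
$$1-|\langle\nu_\tau|\phi\rangle|^2\le\frac{1-P_1-P_{\mu\tau}}{w^2(1-P_1)}. \tag{10}$$

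Real experiments measure averages $\bar P_n=\int P_n(E)\,dW(E)$, where $W$ is the normalized spectrum of unoscillated events.

**(iv) Arbitrary beams.** *Compute $w_0$ and $\eta$ from $\bar P_1<1$ and $\bar P_2$. The mean of $w$, weighted by $(1-P_1)\,dW$, is at least $w_0$. The mean of $f$, weighted by $(1-\sqrt{P_1})\,dW$, is at least $\eta$. If the dynamics is MP at every energy, then $\eta\le0$.*

The spectrum need not be known, provided it is the same for both samples. The bound involving $w_1$ has no such extension and requires a narrow beam.

To quantify the separation we apply the Poisson statistic of Ref. [4] to both samples:
$$\chi^2=\sum_{n=1,2}2N_n\left[p_n-\bar P_n+\bar P_n\ln\frac{\bar P_n}{p_n}\right],\qquad n_\sigma^2=\min\chi^2 . \tag{11}$$
Here $N_n$ is the unoscillated number of events, and $(p_1,p_2)$ runs over the predictions of a whole class of dynamics. Those predictions lie on or above the curve
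$$p_2=p_1^2\quad(w=0),\qquad\qquad p_2=\left[\max\{0,\,2p_1-\sqrt{p_1}\}\right]^2\quad(\text{MP}), \tag{12}$$
and each point of the curve is attained.

Suppose the data lie below the curve. Being convex, $\chi^2$ decreases along the segment from any prediction to the data, and this segment meets the curve. The minimum over all models in the class is therefore exactly a minimum over the single variable $p_1$.

## IV. General Dynamics versus MIO

### A. Absence of blind regions

Consider Hamiltonian evolution with any number of states and any mixing, and with $\bar P_1<1$. Let $\Omega$ be the largest eigenvalue splitting over the energies in the sample. For $\Omega L<\pi/2$ we find
$$w_0\ \ge\ \frac{\cos\Omega L}{2\bar P_1-1}\ \ge\ \cos\Omega L,\qquad \eta\ \ge\ 2\cos\Omega L-1 . \tag{13}$$
MIO therefore lies outside the whole incoherent class if $\Omega L<\pi/2$, and outside the whole MP class if $\Omega L<\pi/3$. In this range the blind regions of the one-rate test [4] do not occur. The required exposure grows as the deficit becomes small.

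Little is lost by ignoring the model. In Eq. (1) with maximal mixing and dephasing in the mass basis, the true coherence is
$$w=\frac{e^{-4\gamma L}\sin^2X}{1-e^{-4\gamma L}\cos^2X}.$$
For small $X$ and $\gamma L$, both $w$ and $w_0$ tend to $X^2/(X^2+4\gamma L)$. This is the share of the deficit caused by the mass term.

### B. Two detectors in one beam

We take equal detectors, so that $N_1=N$ and $N_2=N/4$. In the ideal case of a monochromatic beam with maximal mixing and $X=\pi/2$, we have $\bar P_1=1/2$ and $\bar P_2=0$. Then
$$\chi^2/N=2p_1-1-\ln2p_1+p_2/2 .$$

- For $w=0$ the minimum is at $p_1=\sqrt2-1$, and $n_\sigma^2=0.102\,N$.
- For MP it is at $p_1=u^2$, where $8u^4-6u^3+5u^2=2$. This gives $u=0.664$ and $n_\sigma^2=0.0313\,N$.

With statistical errors only, the two classes are excluded at $5\sigma$ with $N\simeq245$ and $N\simeq800$, respectively.

If the beam is Gaussian in $1/E$, with relative width $\epsilon$ and mean phase $X$, maximal mixing gives
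$$\bar P_n=\tfrac12\left[1+e^{-n^2\epsilon^2X^2/2}\cos nX\right]. \tag{14}$$

**Table I.** Coherence and fidelity guaranteed by the rates of Eq. (14). The values of $L/E$ refer to the first detector and to $\Delta m^2=2.5\times10^{-3}$ eV$^2$.

| $X$ | $L/E$ (km/GeV) | $\epsilon$ | $\bar P_1$ | $\bar P_2$ | $w_0$ | $\eta$ |
|---|---|---|---|---|---|---|
| $\pi/3$ | 165 | 0.1 | 0.749 | 0.255 | 0.97 | 0.94 |
| $\pi/3$ | 165 | 0.2 | 0.745 | 0.271 | 0.88 | 0.77 |
| $5\pi/12$ | 207 | 0.1 | 0.628 | 0.082 | 0.92 | 0.86 |
| $5\pi/12$ | 207 | 0.2 | 0.625 | 0.122 | 0.73 | 0.52 |
| $\pi/2$ | 248 | 0.1 | 0.500 | 0.024 | 0.69 | 0.47 |
| $\pi/2$ | 248 | 0.2 | 0.500 | 0.090 | 0.40 | $-0.02$ |

The dip is the best place to separate the two curves of Ref. [4]. Table I shows that the general test is stronger with the second detector short of the dip, where the energy spread matters less.

To estimate the effect of systematics, take the third row with an independent 2% normalization error on each sample. Equation (9) is violated by $0.178$, and linear error propagation gives this quantity a variance of $2.18/N+3.0\times10^{-4}$. A $5\sigma$ exclusion of all MP dynamics then needs $N\approx2300$.

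Backgrounds in the second detector only weaken the bounds. Those in the first, such as muons from $\tau$ decay, must be subtracted.

### C. A single detector

Suppose that $\Lambda$ depends only on $L/E$, as is assumed for PDM in Ref. [4] and in Leggett–Garg analyses. Two energy bands in the ratio $2:1$ then replace the two detectors, provided they are weighted to the same shape. The third row of Table I corresponds to bands at 3.6 and 1.8 GeV in MINOS, or at 1.4 and 0.7 GeV in T2K.

For such a pair the Leggett–Garg quantity is $K_3=4P_1-2P_2-1$, with classical bound 1. By (iii), its exact maximum over MP dynamics is
$$\max_u\left[4u^2-2u^2(2u-1)^2-1\right]=1.205,\qquad u=\frac{3+\sqrt{17}}8 . \tag{15}$$
Establishing $K_3>1$, at whatever significance, does not exclude complete decoherence. Establishing $K_3>1.205$, or more generally $\eta>0$, does.

## V. Conclusions

Two disappearance rates suffice to identify $\nu_\mu$ conversion as an oscillation among all memoryless dynamics. We have found the exact coherence that they guarantee. For $P_2\le P_1^2$ we have also found the exact threshold for complete decoherence and, beyond it, the exact fidelity. No dissipator, number of states or energy dependence has to be chosen.

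The results have a definite scope. They assume that the same map acts on both stretches, so environments with memory, and processes that feed $\nu_\mu$ from one energy to another, are not covered. Optimality refers to the class of Sec. II, and narrower models allow stronger limits. Attributing the oscillation to a mass term requires, in addition, the $1/E$ dependence of its phase.

The numbers in Sec. IV are forecasts from closed formulas. We have analyzed no data, since matching the weights of two samples requires the detector response. The spectra already recorded by MINOS and T2K are natural places to apply the test.

## Appendix

We write $c=\sqrt{P_1}$ and $s=\sqrt{1-P_1}$.

### 1. Coherence

Let $z_k=\langle\mu|A_k|\mu\rangle$, so that $\sum_k|z_k|^2=c^2$. As in Ref. [20], we collect the survival amplitude in one operator,
$$K=c^{-1}\sum_kz_k^*A_k .$$
The coefficients form a unit vector, so $K$ belongs to an equivalent Kraus representation of $\Lambda$. Hence $\|K\|\le1$, and $\Lambda-K\cdot K^\dagger$ is completely positive. Substitution gives
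$$K|\mu\rangle=\frac{\rho|\mu\rangle}{c},\qquad K^\dagger|\mu\rangle=\frac{M|\mu\rangle}{c},\qquad \langle\mu|K|\mu\rangle=c,\qquad\langle\mu|KQK|\mu\rangle=s^2\zeta. \tag{A1}$$
Both $QK|\mu\rangle$ and $QK^\dagger|\mu\rangle$ have norm at most $s$, so $w\le1$.

Keeping only $K$ on both stretches,
$$\sqrt{P_2}\ \ge\ |\langle\mu|K^2|\mu\rangle|=|c^2+s^2\zeta|\ \ge\ c^2+s^2\,\mathrm{Re}\,\zeta .$$
This gives $w\ge-\mathrm{Re}\,\zeta\ge w_0$, and $w\le1$ then gives $g\ge0$.

Next let $|a\rangle=K|\mu\rangle$. We have $\rho\ge|a\rangle\langle a|$, $\mathrm{Tr}\rho\le1$ and $1-M\ge0$. The Cauchy–Schwarz inequality for the form $1-M$ yields
$$1-P_2\ \ge\ \langle a|(1-M)|a\rangle\ \ge\ \frac{|\langle\mu|(1-M)|a\rangle|^2}{s^2}=c^2s^2|1-\zeta|^2 .$$
Therefore $w\ge w_1$, which completes the proof of Eq. (7).

### 2. Fidelity

Equation (8) is trivial for $w=0$, so let $w>0$. In the basis $(\mu,\phi)$ the compression of $K$ to $S$ is the contraction
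$$K_S=\begin{pmatrix}c&sy\\ sx&k\end{pmatrix},\qquad xy=\zeta,\quad 0<x\le1,\quad|y|\le1 .$$
Expanding the determinant,
$$0\le\det(1-K_S^\dagger K_S)=s^2\left[(1-x^2)(1-|y|^2)-|k+c\zeta|^2\right].$$
Since $x^2+|y|^2\ge2w$, it follows that $|k+c\zeta|\le1-w$. Now $\det K_S=c(k+c\zeta)-\zeta$, so
$$|\det K_S|\ \ge\ (1+c)w-c .$$
The larger singular value is at most one, so the smaller is at least $(1+c)w-c$.

Write the polar decomposition as $K_S=UB$. Then for every $\Psi$,
$$\langle\Psi|U^\dagger\Lambda(|\Psi\rangle\langle\Psi|)U|\Psi\rangle^{1/2}\ \ge\ |\langle\Psi|U^\dagger K|\Psi\rangle|=\langle\Psi|B|\Psi\rangle\ \ge\ (1+c)w-c .$$
Since $(1+c)w_0-c=\eta$, this proves Eq. (8).

For Eq. (10), let $R$ project on the complement of $\nu_\mu$ and $\nu_\tau$. Then
$$1-P_1-P_{\mu\tau}\ \ge\ \mathrm{Tr}\,R\rho\ \ge\ s^2x^2\langle\phi|R|\phi\rangle ,$$
and $x\ge w$.

### 3. Complete decoherence

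Let $A_k=|\sigma_k\rangle\langle e_k|$, with $\sigma_k$ normalized and $\sum_k|e_k\rangle\langle e_k|\le1$. Put
$$q_k=|\langle e_k|\mu\rangle|^2,\qquad t_k=|\langle\mu|\sigma_k\rangle|^2,\qquad m_j=\sum_kq_kt_k^j .$$
Then
$$m_1=P_1,\qquad M=\sum_kt_k|e_k\rangle\langle e_k|,\qquad P_2=\sum_kq_k\langle\sigma_k|M|\sigma_k\rangle .$$
The moments obey $0<m_3\le m_2$ and $m_2^2\le m_1m_3$.

The map $(\xi_k)\mapsto\sum_k\xi_k|e_k\rangle$ is a contraction, so $\|M|\mu\rangle\|^2\le m_2$. Hence $\|QM|\mu\rangle\|\le m_1r$, where $r=\sqrt{m_2/m_1^2-1}$. The Cauchy–Schwarz inequality for the form $M$ now gives
$$\langle\sigma_k|M|\sigma_k\rangle^{1/2}\ \ge\ \frac{|\langle\mu|M|\sigma_k\rangle|}{c}\ \ge\ c\left(\sqrt{t_k}-r\sqrt{1-t_k}\right).$$
We multiply by $q_kt_k^{3/2}$, sum over $k$, and apply Cauchy–Schwarz to the left side and to the last term:
$$\sqrt{m_3P_2}\ \ge\ c\left[m_2-r\sqrt{m_1(m_2-m_3)}\right].$$
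With $h=m_2/\sqrt{m_1m_3}$ and $b=\sqrt{m_2/m_3-1}$, this reads
$$\sqrt{P_2}/P_1\ \ge\ h-rb. \tag{A2}$$

The moment inequalities imply
$$\frac{m_1}{m_2}-b^2-\frac1{h^2}=(m_2-m_3)\left(\frac{m_1}{m_2^2}-\frac1{m_3}\right)\ge0 ,$$
and therefore
$$rb+\frac1h\ \le\ \sqrt{1+r^2}\,\sqrt{b^2+h^{-2}}\ \le\ \frac{\sqrt{m_2}}{m_1}\sqrt{\frac{m_1}{m_2}}=\frac1c .$$
Inserting this in Eq. (A2),
$$\frac{\sqrt{P_2}}{P_1}\ \ge\ h+\frac1h-\frac1c\ \ge\ 2-\frac1c ,$$
which is Eq. (9).

### 4. Dynamics that attain the bounds

*(a) $P_2\le P_1^2$ and $g\ge0$.* Here $0\le w_0\le1$. Take two states and the single Kraus operator
$$K=\begin{pmatrix}c&-s\sqrt{w_0}\\ s\sqrt{w_0}&(1+c)w_0-1\end{pmatrix}=(1-\xi\xi^T)\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\xi=\begin{pmatrix}\sqrt{1-c}\\-\sqrt{(1+c)w_0}\end{pmatrix}.$$
Its singular values are $1$ and $|\eta|\le1$. It gives $w=w_0$ and $\sqrt{P_2}=c^2-s^2w_0$, as required. For $\eta\ge0$, one input state survives only with probability $\eta^2$, so $f=\eta$.

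*(b) $P_1^2\le P_2\le1-P_1+P_1^2$.* Take a classical two-state chain that leaves $\nu_\mu$ with probability $s^2$ and returns with probability $(P_2-P_1^2)/s^2$. It has $w=0$.

*(c) $P_2\ge1-P_1+P_1^2$.* Take three states $\mu,\phi,\chi$, and let
$$\langle v|=c\langle\mu|+s\langle\phi|,\qquad\langle v'|=s\langle\mu|-c\langle\phi| .$$
The Kraus operators
$$|\mu\rangle\langle v|+w_1|\phi\rangle\langle v'|,\qquad\sqrt{1-w_1^2}\,|\chi\rangle\langle v'|,\qquad|\mu\rangle\langle\chi|$$
preserve the trace. They give $w=w_1$ and
$$P_2=(c^2+w_1s^2)^2+(1-w_1^2)s^2=1-c^2s^2(1-w_1)^2 .$$

*(d) $P_2\le P_1^2$ and $\eta\le0$.* Here $\kappa=(P_1-\sqrt{P_2})/[c(1-c)]$ lies in $[0,1]$. Take the single rank-one operator $|\sigma\rangle\langle e|$ with
$$\sigma=(\sqrt c,\ \sqrt{1-c}),\qquad e=(\sqrt c,\ -\kappa\sqrt{1-c}).$$
Its survival amplitudes are $c$ at $L$ and $c\,[c-\kappa(1-c)]=\sqrt{P_2}$ at $2L$.

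### 5. Beam averages

At each energy, Eqs. (7) and (8) imply
$$(1-P_1)(1-w)\le g,\qquad(1-\sqrt{P_1})(1-f)\le g .$$
These inequalities and Eq. (9) also hold at the end points, where we set $w=f=0$. Indeed, $P_1=0$ gives $g\ge1$, while $P_1=1$ forces $P_2=1$.

By concavity of the square root,
$$\int g\,dW\le1-2\bar P_1+\sqrt{\bar P_2},\qquad\int(1-\sqrt{P_1})\,dW\ge1-\sqrt{\bar P_1}.$$
Integrating the two pointwise inequalities and dividing by the total weights gives the first two claims of (iv). Integrating Eq. (9) in the form $\sqrt{P_1}+\sqrt{P_2}\ge2P_1$ gives the third.

### 6. Hamiltonian evolution

Here $\bar P_n=\langle\cos n\omega L\rangle$. The average runs over the beam and over the eigenvalue differences $\omega=\lambda_i-\lambda_j$, with weights $|\langle i|\mu\rangle|^2|\langle j|\mu\rangle|^2$.

Put $Y=1-\cos\omega L$, $Y_m=1-\cos\Omega L$ and $D=1-\bar P_1=\langle Y\rangle$. Then $0\le Y\le Y_m$, and
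$$\bar P_2=1-4D+2\langle Y^2\rangle\le1-4D+2DY_m .$$
All the phases $\lambda_iL$ lie in an arc of length $\Omega L$. Thus $P_1\ge\cos^2(\Omega L/2)$, and $C\equiv1-2D\ge\cos\Omega L>0$. It follows that
$$g=\sqrt{\bar P_2}-C\ \le\ \frac{\bar P_2-C^2}{2C}\ \le\ \frac{D(Y_m-2D)}{C}.$$
Hence $w_0=1-g/D\ge(1-Y_m)/C$. Together with $1-\eta\le2(1-w_0)$, this gives Eq. (13).
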